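\documentclass[12pt]{amsart}
\usepackage[top=1.5in, bottom=1.5in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\DeclareMathOperator{\lcm}{lcm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Directional Maximal Functions by Counting]{Discrete Directional Maximal Functions in $\mathbb{Z}^2$: A Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset\Z^2$ consist of $N$ vectors of comparable length. A theorem of Cladek and Krause states that, for a suitable choice of $V$, the maximal function
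\[ \sup_{v\in V,\ 2^k\geq N^{C}} \Big| \sum_{n\in\Z} f(x-nv)\,2^{-k}\phi(2^{-k}n) \Big| \]
has norm $O_\epsilon(N^\epsilon)$ on $\ell^2(\Z^2)$ when $C$ is large. We give a short proof which uses no Fourier analysis and quotes only the one-dimensional Hardy--Littlewood theorem and the divisor bound. The set $V$ is an arithmetic progression of pairwise non-parallel vectors, and $C=\lceil 1/\epsilon\rceil+1$. The argument extends to every set of primitive vectors of polynomially bounded length.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The modern theory of discrete maximal functions grew out of Bourgain's ergodic theorems along arithmetic sets \cite{B}. There, and in the later work of Magyar, Stein, and Wainger \cite{MSW} and of Ionescu and Wainger \cite{IW}, an operator on the lattice is understood by examining its multiplier near rational frequencies, where it can be compared with a Euclidean model.

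For directional maximal functions in the plane, the Euclidean $L^2$ theory is classical. Given $N$ directions, the maximal average over unit segments has norm $O(\log^{1/2}N)$, and the maximal average over segments of all lengths has norm $O(\log N)$. These bounds go back to C\'ordoba \cite{Cor} and Str\"omberg \cite{St} for equally spaced directions, and are due to Katz \cite{K1,K2} in general; Demeter \cite{D} gave another proof of the first.

Cladek and Krause \cite{CK} introduced the discrete counterpart,
\[ A_{V,k}f(x):=\sup_{v\in V}\Big|\sum_{n\in\Z} f(x-nv)\phi_k(n)\Big|, \qquad f:\Z^2\to\mathbb{C}, \]
where $V\subset\Z^2$ has $N$ elements and $\phi_k(t):=2^{-k}\phi(2^{-k}t)$. We assume only that
\begin{equation}\label{e:phi}
|\phi(t)|\leq (1+|t|)^{-2},
\end{equation}
which holds, up to a constant factor, for any bump or Schwartz function. At small scales the $\ell^2$ norm of $A_{V,k}$ can be of order $N^{1/2}$, and this led them to the following question.

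\begin{problem}\label{p:main}
Does the dependence of $\|A_{V,k}\|_{\ell^2\to\ell^2}$ on $N$ essentially disappear once $k$ is large in terms of $N$?
\end{problem}

Their main theorem gives a positive answer for certain sets $V$ lying in a prescribed annulus. We prove it in the following explicit form.

\begin{theorem}\label{t:main}
Let $\epsilon>0$ and $C_1:=\lceil 1/\epsilon\rceil+1$. For every integer $N\geq1$ and every real $A\geq N$, the set
\begin{equation}\label{e:V}
V:=\big\{ \big(\lceil A\rceil,\ j\lfloor A/N\rfloor\big) : 1\leq j\leq N \big\}
\end{equation}
consists of $N$ pairwise non-parallel vectors in $\{z\in\Z^2: A\leq|z|\leq 3A\}$, and
\begin{equation}\label{e:main}
\|A_{V,k}\|_{\ell^2(\Z^2)\to\ell^2(\Z^2)}\leq C_\epsilon\cdot N^\epsilon
\end{equation}
whenever $2^k\geq N^{C_1}$. The constant $C_\epsilon$ depends only on $\epsilon$.
\end{theorem}

The statement in \cite{CK} requires $A\geq N^{C_0(\epsilon)}$, and allows $V$ to depend on $\epsilon$ and $C_1$ to grow with $A$. Our proof handles all large scales together, so it also yields their multi-scale corollary.

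\begin{cor}\label{c:main}
With $V$ and $C_1$ as in Theorem \ref{t:main}, the bound \eqref{e:main} holds for
\[ A_V^*f:=\sup_{k:\ 2^k\geq N^{C_1}}A_{V,k}f. \]
\end{cor}

The argument of \cite{CK} takes place in frequency space. Near the origin it transfers the Euclidean theorem by means of \cite{MSW}. Elsewhere it relies on an incidence estimate for periodic families of tubes, for which $V$ is built out of products of large primes. The same estimate underlies the variants along polynomial orbits in \cite{CK} and along the primes in \cite{CDKM}; we do not treat those variants.

We stay in physical space and follow the outline of Katz's Euclidean proof \cite{K1}, as presented by Bateman \cite[\S6]{Ba}. This route was set aside in \cite{CK}, on the grounds that non-parallel lattice lines usually miss each other. Whether they meet is decided by a congruence, however, and we show that keeping track of these congruences costs only a divisor function. A single count of intersecting arithmetic progressions, Proposition \ref{p:inc}, then replaces the construction, the tube estimate, the transference, and the Euclidean theorem.

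\begin{remark}
Length is not the only reason to avoid the tube estimate. As stated in \cite[\S2]{CK}, it implies that for each $\beta\in\TT^2$ away from the origin, only $O_\epsilon(N^\epsilon)$ vectors $v\in V$ have $v\cdot\beta\in\Z$. But every $v\in\Z^2$ has $v\cdot\beta\in\Z$ for at least one $\beta\in\{(\frac12,0),(0,\frac12),(\frac12,\frac12)\}$, so one of these points is shared by at least $N/3$ vectors, whatever $V$ is. The estimate therefore cannot hold in that form. Nothing below depends on \cite{CK}.
\end{remark}

\subsection{General Sets of Directions}
For an integer $R\geq1$, define
\[ M_{V,R}f(x):=\sup_{v\in V}\ \sup_{L\geq R}\ \frac{1}{2L+1}\sum_{|n|\leq L}|f(x+nv)|. \]
This operator dominates $A_{V,k}$, up to a constant, for every $k$ with $2^k\geq R$; see \eqref{e:dom}. Changing one definition in the proof of Theorem \ref{t:main} gives a bound for arbitrary \emph{primitive} vectors, that is, vectors with coprime coordinates.

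\begin{theorem}\label{t:prim}
Let $r\geq2$ and $D\geq 1$ be integers, and let $V\subset\Z^2$ be a set of $N$ primitive vectors with $|\det(v,w)|\leq D$ for all $v,w\in V$. Then
\[ \|M_{V,D^r}\|_{\ell^2(\Z^2)\to\ell^2(\Z^2)}\lesssim_r (ND)^{\frac1{2r}}\log^{1/2}(3N). \]
\end{theorem}

In particular, Problem \ref{p:main} has a positive answer, with a loss of $N^\epsilon$, for every set of $N$ primitive vectors of length $N^{O(1)}$.

\bigskip

The paper has three further sections.

In \S\ref{s:inc} we count intersections of arithmetic progressions in $\Z$;

In \S\ref{s:main} we deduce Theorem \ref{t:main} and Corollary \ref{c:main};

In \S\ref{s:prim}, which is not needed for those results, we prove Theorem \ref{t:prim}.

\subsection{Acknowledgements}
The plan of \S\ref{s:main} is borrowed from the Euclidean theory. Expanding an $L^2$ norm into pairwise intersections is C\'ordoba's method \cite{Cor}. Testing the adjoint on a set, comparing each segment with the shorter ones, and appealing to a John--Nirenberg type estimate is Katz's \cite{K1,K2}. The closing interpolation appears in \cite{K1} and \cite[\S3]{D}. Proposition \ref{p:inc} is our arithmetic substitute for the John--Nirenberg step. Its proof combines two familiar devices: ordering intervals by length, and estimating high moments through least common multiples and the divisor bound, as in Bourgain's treatment of Ramanujan sums \cite{B2}.

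\subsection{Notation}
We write $X\lesssim Y$ if $X\leq CY$ with $C$ absolute; subscripts list any parameters on which $C$ may depend. The point mass at $x$ is $\delta_x$, and $\langle f,g\rangle:=\sum_x f(x)g(x)$ for real $f,g$. The scales $k$ and lengths $L$ are integers.

We quote two classical results. The first concerns
\[ M_vf(x):=\sup_{L\geq0}\frac1{2L+1}\sum_{|n|\leq L}|f(x+nv)|,\qquad 0\neq v\in\Z^2. \]
The one-dimensional Hardy--Littlewood theorem \cite[Chapter I, Theorem 1]{S}, applied on each coset of $\Z v$, gives
\begin{equation}\label{e:HL}
|\{M_vf>\lambda\}|\lesssim\lambda^{-1}\|f\|_{\ell^1},\qquad \|M_vf\|_{\ell^r}\lesssim\|f\|_{\ell^r}\quad(r\geq2),
\end{equation}
uniformly in $v$. The second is the bound for the number $\tau(q)$ of positive divisors of $q$ \cite[Theorem 315]{HW}:
\begin{equation}\label{e:div}
\tau(q)\lesssim_\eta q^\eta\qquad\text{for every }\eta>0.
\end{equation}

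\section{A One-Dimensional Incidence Problem}\label{s:inc}

We first indicate where the problem comes from. The projection $z\mapsto z_2-iz_1$ collapses a lattice line of direction $(1,i)$ to a point, and sends a lattice segment of direction $(1,j)$ to an arithmetic progression of step $j-i$. The segment meets the line exactly when the progression contains the point. So we need to know that long progressions with small steps and distinct centers seldom pile up.

\begin{proposition}[Incidence estimate]\label{p:inc}
Let $r\geq2$ and $D\geq1$ be integers, and let $E\subset\Z$ be finite. For each $y\in E$, let $d_y,L_y$ be integers with $|d_y|\leq D$ and $L_y\geq D^r$. Then
\[ h:=\sum_{y\in E}\frac1{2L_y+1}\sum_{|m|\leq L_y}\delta_{y+md_y}
\qquad\text{satisfies}\qquad
\sum_{t\in\Z}h(t)^r\lesssim_r D\,|E|. \]
\end{proposition}

What matters is that the power of $D$ in the conclusion does not grow with $r$.

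\subsection{The Proof of Proposition \ref{p:inc}}
The terms with $d_y=0$ contribute at most $\mathbf 1_E$ to $h$, so we may discard them by the triangle inequality in $\ell^r$. The sign of $d_y$ is immaterial, so assume that $1\leq d_y\leq D$. Write
\[ P_y:=\{y+md_y:|m|\leq L_y\},\qquad \rho_y:=d_yL_y \]
for the progression centered at $y$ and its radius. Then $h\leq\sum_{y\in E}\mathbf 1_{P_y}/L_y$.

\subsubsection*{Expanding the moment}
For $1\leq i\leq r$, call $(y_1,\dots,y_i)\in E^i$ a \emph{chain} if
\[ \rho_{y_1}\geq\dots\geq\rho_{y_i}\qquad\text{and}\qquad P_{y_1}\cap\dots\cap P_{y_i}\neq\emptyset; \]
repeated entries are allowed. Define its \emph{modulus} and its \emph{weight} by
\[ q:=\lcm(d_{y_1},\dots,d_{y_i}),\qquad W:=\frac{\rho_{y_i}}{q\,L_{y_1}\cdots L_{y_i}}, \]
and note that $q\leq D^r\leq\rho_{y_i}$. Let $S_i$ be the total weight of the chains with $i$ entries. A chain with one entry has weight $1$, so $S_1=|E|$.

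The set $P_{y_1}\cap\dots\cap P_{y_i}$ lies in one residue class modulo $q$ and in an interval of length $2\rho_{y_i}$. It therefore has at most $2\rho_{y_i}/q+1\leq3\rho_{y_i}/q$ elements. Since every tuple whose progressions have a common point is a rearrangement of a chain,
\begin{equation}\label{e:moment}
\sum_{t\in\Z}h(t)^r\leq\sum_{y_1,\dots,y_r\in E}\frac{|P_{y_1}\cap\dots\cap P_{y_r}|}{L_{y_1}\cdots L_{y_r}}\leq 3\cdot r!\cdot S_r.
\end{equation}

\subsubsection*{Extending a chain}
Fix a chain $(y_1,\dots,y_i)$ with $i<r$, of modulus $q$ and weight $W$, and fix $t\in P_{y_1}\cap\dots\cap P_{y_i}$. For a divisor $g$ of $q$, consider the chains $(y_1,\dots,y_i,y)$ with $\gcd(q,d_y)=g$. Each has modulus $qd_y/g$, and hence weight
\[ \frac{d_yL_y}{(qd_y/g)\,L_{y_1}\cdots L_{y_i}L_y}=\frac{g}{\rho_{y_i}}\cdot W. \]
For such a $y$, pick $t'\in P_{y_1}\cap\dots\cap P_{y_i}\cap P_y$. Then $d_y$ divides $y-t'$ and $q$ divides $t'-t$, so
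\[ y\equiv t\pmod g;\qquad\text{also}\qquad |y-y_i|\leq\rho_y+\rho_{y_i}\leq2\rho_{y_i}. \]
This leaves at most $4\rho_{y_i}/g+1\leq5\rho_{y_i}/g$ possibilities for $y$. So the extensions belonging to each $g$ have total weight at most $5W$. Summing over $g$ and over all chains, and using \eqref{e:div} with $\eta=1/r^2$, we obtain
\[ S_{i+1}\leq5\max_{q\leq D^r}\tau(q)\cdot S_i\lesssim_r D^{1/r}S_i. \]
Thus $S_r\lesssim_r D|E|$, and \eqref{e:moment} gives the proposition. \qed

\section{The Proof of Theorem \ref{t:main} and Corollary \ref{c:main}}\label{s:main}

Let $V$ be as in \eqref{e:V}, and put $b:=\lfloor A/N\rfloor\geq1$. The vectors of $V$ have distinct slopes, and their lengths lie in $[A,3A]$ because $A\leq\lceil A\rceil\leq2A$ and $Nb\leq A$.

By \eqref{e:phi}, we have $|\phi_k(n)|\leq4\sum_{i\geq0}2^{-i}\cdot2^{-k-i}\mathbf 1_{|n|\leq2^{k+i}}$. Therefore
\begin{equation}\label{e:dom}
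\sup_{k:\ 2^k\geq R}A_{V,k}f\lesssim M_{V,R}f
\end{equation}
pointwise. Set $r:=C_1$ and $M:=M_{V,N^r}$. Then $r\geq 2$ and $1/r<\epsilon$, so both results will follow from
\begin{equation}\label{e:strong}
\|Mf\|_{\ell^2}^2\lesssim_r N^{2/r}\log(3N)\,\|f\|_{\ell^2}^2,\qquad f\geq0.
\end{equation}

\subsection{The Weak-Type Estimate}\label{ss:weak}
We first show that, for all $\lambda>0$,
\begin{equation}\label{e:weak}
|\{Mf>\lambda\}|\lesssim_r N^{2/r}\lambda^{-2}\|f\|_{\ell^2}^2.
\end{equation}
Let $E$ be a finite subset of $\{Mf>\lambda\}$. For each $x\in E$, choose $v_x\in V$ and $L_x\geq N^r$ so that
\[ \langle f,\mu_x\rangle>\lambda,\qquad\text{where}\quad\mu_x:=\frac1{2L_x+1}\sum_{|n|\leq L_x}\delta_{x+nv_x}. \]
By Cauchy--Schwarz, $\lambda|E|\leq\|f\|_{\ell^2}\|\sum_{x\in E}\mu_x\|_{\ell^2}$. So \eqref{e:weak} reduces to
\begin{equation}\label{e:dual}
\sum_{x,y\in E}\langle\mu_x,\mu_y\rangle\lesssim_r N^{2/r}|E|.
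\end{equation}

For $v\in V$, project each segment along $v$ onto the vertical line through its center, and add up the results:
\[ h_v:=\sum_{y\in E}\frac1{2L_y+1}\sum_{|m|\leq L_y}\delta_{y+m(v_y-v)}. \]
Here $v_y-v=d_y\cdot(0,b)$ for an integer $d_y$ with $|d_y|<N$. Apply Proposition \ref{p:inc} with $D=N$ on each coset of $\Z\cdot(0,b)$, and sum over the cosets. This gives
\begin{equation}\label{e:hv}
\|h_v\|_{\ell^r}^r\lesssim_r N|E|.
\end{equation}

Now fix $x\in E$ and let $v=v_x$. The quantity $(2L_x+1)(2L_y+1)\langle\mu_x,\mu_y\rangle$ counts the pairs $(n,m)$ with $|n|\leq L_x$ and $|m|\leq L_y$ for which $x+nv=y+mv_y$, or equivalently
\[ x+(n-m)v=y+m(v_y-v). \]
If $L_y\leq L_x$, then $n':=n-m$ satisfies $|n'|\leq2L_x$. Hence
\begin{equation}\label{e:key}
\sum_{y\in E:\ L_y\leq L_x}\langle\mu_x,\mu_y\rangle\leq\frac1{2L_x+1}\sum_{|n'|\leq2L_x}h_v(x+n'v)\leq2M_vh_v(x).
\end{equation}
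By the symmetry between $x$ and $y$, followed by \eqref{e:key} and H\"older's inequality,
\[ \sum_{x,y\in E}\langle\mu_x,\mu_y\rangle\leq4\sum_{x\in E}\max_{v\in V}M_vh_v(x)\leq4|E|^{1-1/r}\Big(\sum_{v\in V}\|M_vh_v\|_{\ell^r}^r\Big)^{1/r}. \]
The last sum is $\lesssim_r N^2|E|$ by \eqref{e:HL} and \eqref{e:hv}. This proves \eqref{e:dual}, and with it \eqref{e:weak}.

\subsection{Interpolation}\label{ss:interp}
Given $\lambda>0$, split $f$ into the parts where $f\leq\lambda/3$, where $\lambda/3<f\leq N\lambda$, and where $f>N\lambda$. The maximal function of the first part never exceeds $\lambda/3$. For the second part we use \eqref{e:weak}. For the third we use $M\leq\max_{v\in V}M_v$ and the first bound in \eqref{e:HL}. Thus
\[ |\{Mf>\lambda\}|\lesssim_r\frac{N^{2/r}}{\lambda^2}\sum_{x:\ \lambda/3<f(x)\leq N\lambda}f(x)^2+\frac N\lambda\sum_{x:\ f(x)>N\lambda}f(x). \]
Multiplying by $2\lambda$ and integrating over $\lambda>0$, we find that
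\begin{align*}
\|Mf\|_{\ell^2}^2&\lesssim_r\sum_{x:\ f(x)>0}\Big(N^{2/r}f(x)^2\int_{f(x)/N}^{3f(x)}\frac{d\lambda}\lambda+Nf(x)\int_0^{f(x)/N}d\lambda\Big)\\
&=\big(N^{2/r}\log(3N)+1\big)\|f\|_{\ell^2}^2.
\end{align*}
This gives \eqref{e:strong}, and proves Theorem \ref{t:main} and Corollary \ref{c:main}. \qed

\section{The Proof of Theorem \ref{t:prim}}\label{s:prim}

Take $M:=M_{V,D^r}$, and choose $E$, $v_x$, $L_x\geq D^r$, and $\mu_x$ as in \S\ref{ss:weak}. All we need is a replacement for the vertical lines. For $v\in V$, let
\[ s(z):=\lfloor z\cdot v/|v|^2\rfloor,\qquad\pi(z):=\det(v,z),\qquad z\in\Z^2. \]
Since $s(z+nv)=s(z)+n$, each level set of $s$ meets each coset of $\Z v$ exactly once. Since $v$ is primitive, $\pi$ maps $\Z^2$ onto $\Z$ with kernel $\Z v$. So $\pi$ identifies each level set of $s$ with $\Z$.

Let $z(y,m)$ be the point of $y+mv_y+\Z v$ at which $s$ equals $s(y)$, and redefine
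\[ h_v:=\sum_{y\in E}\frac1{2L_y+1}\sum_{|m|\leq L_y}\delta_{z(y,m)}. \]
We have $\pi(z(y,m))=\pi(y)+m\det(v,v_y)$. Proposition \ref{p:inc}, applied on each level set of $s$, therefore gives $\|h_v\|_{\ell^r}^r\lesssim_r D|E|$.

Now let $v=v_x$ and suppose that $L_y|v_y|\leq L_x|v_x|$. If $x+nv=y+mv_y$ with $|n|\leq L_x$ and $|m|\leq L_y$, then $|y-x|\leq2L_x|v|$, and so
\[ z(y,m)=x+n'v,\qquad\text{where}\quad n':=s(y)-s(x),\quad|n'|\leq2L_x. \]
Each pair $(y,m)$ admits at most one $n$. Hence \eqref{e:key} holds with the sum taken over those $y\in E$ for which $L_y|v_y|\leq L_x|v_x|$. Symmetry and H\"older's inequality now give \eqref{e:dual} and \eqref{e:weak} with $(ND)^{1/r}$ in place of $N^{2/r}$. With the same replacement, \S\ref{ss:interp} yields
\[ \|Mf\|_{\ell^2}^2\lesssim_r(ND)^{1/r}\log(3N)\,\|f\|_{\ell^2}^2, \]
as claimed. \qed

\end{document}
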